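\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
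\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rigid quantum spaces]{Rigid quantum spaces associated to set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a noncommutative projective space can be deformed to the commutative one. For the Yang--Baxter algebras $\Acal(\C,X,r)$ of square-free solutions of multipermutation level two this follows from work of Gateva-Ivanova and Majid. We show that it fails for square-free solutions in general. There are such solutions of every order $2\cdot4^k$, $k\ge2$, whose quantum space is an isolated point of the moduli space of noncommutative projective spaces, and the square-free solutions of order $n$ account for at least $2^{n^2/32-O(n\log n)}$ of its connected components. The proof combines a Fourier transform on the Hochschild complex with a general theorem on the regular limits of twisted algebras. As a further application we find that the moduli space of noncommutative $\PP^d$ is connected if and only if $d\le2$, and that there is a rigid noncommutative $\PP^3$.
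\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a set with $n$ elements and $r:X\times X\to X\times X$ a nondegenerate involutive solution of the Yang--Baxter equation
\[ r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}.\]
Write $R$ for its linear extension to $V\tens V$, where $V=\C X$. The `quantum space' or Yang--Baxter algebra $\Acal(\C,X,r)$ is the quadratic algebra on $V$ whose relations are the image of $\id-R$. By Gateva-Ivanova and Van den Bergh \cite{GV} it is Koszul and Artin--Schelter regular, with the Hilbert series of a polynomial ring. It is therefore the coordinate ring of a noncommutative $\PP^{n-1}$.

One would like to regard such a space as a quantisation of ordinary projective space. Gateva-Ivanova and Majid \cite{GM} showed that if $(X,r)$ is square-free of multipermutation level $2$, then a Fourier transform brings the relations to the form $y_iy_j=q_{ij}y_jy_i$. Moving the $q_{ij}$ to $1$ then joins $\Acal(\C,X,r)$ to the polynomial ring through regular algebras. The same question can be asked for any solution, and indeed for any regular algebra with this Hilbert series: can it be joined to the polynomial ring? Here one must allow for the fact that a noncommutative projective space has many coordinate rings, related by Zhang twists \cite{Zh}. For instance, the three-dimensional algebras of type $E$ in \cite{AS} have no parameters, but their projective planes do deform to $\PP^2$. The appropriate objects are the $\Z$-algebras of Bondal and Polishchuk \cite{BP}. These are parametrised by a set $\Qcal_n\subset V^{\tens n}$ modulo $\GL(V)^n$, and the question is whether $\Qcal_n$ is connected. It is for $n\le3$.

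In this paper we answer the question in every dimension. Call a noncommutative projective space \emph{rigid} if its orbit is a whole connected component of $\Qcal_n$, so that it has neither deformations nor regular degenerations. We prove the following.
\begin{enumerate}
\item[(i)] For each $k\ge2$ there is a square-free solution of order $2\cdot4^k$ whose quantum space is rigid (Theorem~\ref{rigid}).
\item[(ii)] The Yang--Baxter algebras of square-free solutions of order $n$ lie in at least $2^{n^2/32-O(n\log n)}$ different connected components of $\Qcal_n$ (Theorem~\ref{many}).
\item[(iii)] $\Qcal_n$ is disconnected for every $n\ge4$, and there is a rigid noncommutative $\PP^3$ (Theorem~\ref{alln}).
\end{enumerate}
The first two come from a criterion (Theorem~\ref{main}) which determines the entire connected component of $\Acal(\C,X,r)$ from the representation theory of a finite monomial group attached to $(X,r)$.

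Earlier work in higher dimension concerns \emph{irreducible} components. Pym \cite{Pym} classified the quantisations of $\PP^3$. Matviichuk, Pym and Schedler \cite{MPS} constructed many irreducible components through $q$-commuting algebras, and Bhatoy, Ingalls, LaRoche and Nookala \cite{BILN} found irreducible components for $n=4$ by computing Kodaira--Spencer maps. To our knowledge no second \emph{connected} component of $\Qcal_n$ was known for any $n$. A cohomology computation can only show that a family is open. To show that it is closed one has to control regular limits about which nothing is known in advance, not even that they are domains. We do this in Section~3 by comparing volumes of lattices in the Koszul complex (Theorem~\ref{limit}). Invariant theory has been applied to moduli of regular algebras before, see \cite{AOU,BN}.

Section~4 contains the cohomology computation and the criterion. In Section~5 we apply it to solutions built from those of Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO}. The epilogue in Section~6 treats all $n\ge4$, using an algebra of type $E$ as the building block.

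\section{Preliminaries on solutions and noncommutative projective spaces}

We work over $\C$, and $\dim V=n\ge2$.

\subsection{Set-theoretic solutions}
A \emph{solution} is a finite nondegenerate involutive solution $(X,r)$. We write
\begin{equation}\label{r} r(x,y)=\bigl(\Lcal_xy,\ \Lcal_{\Lcal_xy}^{-1}x\bigr),\end{equation}
and $\Gcal$ is the group generated by the left actions $\Lcal_x$. The solution is \emph{square-free} if $\Lcal_xx=x$ for all $x$. We identify monomials of $\C[X]$ with their exponents in $\N^X$.

\begin{fact}[\cite{ESS,GV,Ru,CJO}]\label{fact}\
\begin{enumerate}
\item Permutations $\Lcal_x$ of a finite set $X$ define a solution by \eqref{r} if and only if $\Lcal_x\Lcal_{\Lcal_x^{-1}y}$ is symmetric in $x,y$.
\item In that case $x\mapsto\Lcal_x$ extends to a surjection $\Z^X\to\Gcal$, $m\mapsto\Lcal_m$, with $\Lcal_{m+\Lcal_mm'}=\Lcal_m\Lcal_{m'}$. Its fibres are the cosets of a $\Gcal$-stable subgroup $\Soc\subseteq\Z^X$.
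\item The map $J(y_1\tens\cdots\tens y_p)=y_1\tens\Lcal_{y_1}y_2\tens\Lcal_{y_1}\Lcal_{y_2}y_3\tens\cdots$ conjugates each $R_{i,i+1}$ to the corresponding flip. It identifies $\Acal(\C,X,r)$ with $\C[X]$ equipped with the product $m\bullet m'=m\,\Lcal_m(m')$ on monomials. The monomials form a cancellative monoid.
\item $\Acal(\C,X,r)$ is Koszul and Artin--Schelter regular.
\end{enumerate}
\end{fact}

\subsection{The moduli space}
Let $w\in V^{\tens n}$, with factors numbered $0,\dots,n-1$. For $i\in\Z$ let $w_i$ be the cyclic rotation of $w$ which begins with the factor $i\bmod n$. For $0\le p\le n$ let $K_{i,p}(w)\subseteq V^{\tens p}$ be the image of the map which contracts the last $n-p$ factors of $w_i$ with linear forms. It lies in $K_{i,p-1}\tens V$ and in $V\tens K_{i+1,p-1}$. Let $\Ycal_n$ be the locally closed subscheme of $V^{\tens n}$ on which these maps have rank $\binom np$ for all $i,p$. Let $A(w)=\bigoplus_{i\le j}A(w)_{ij}$ be the $\Z$-algebra generated by $A(w)_{i,i+1}=V$ with relations $K_{i,2}(w)$.

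\begin{definition}
$\Qcal_n$ is the set, with the Zariski topology, of those $w\in\Ycal_n$ for which the Koszul complexes
\begin{equation}\label{koszul}
0\to A(w)_{i,j-n}\tens K_{j-n,n}\to\cdots\to A(w)_{i,j-1}\tens K_{j-1,1}\to A(w)_{ij}\to0
\end{equation}
are exact for all $i<j$. The \emph{principal component} is the connected component of the totally antisymmetric tensor, which corresponds to $\PP^{n-1}$.
\end{definition}

These $A(w)$ are the Koszul $\Z$-algebras whose quadratic dual is Frobenius with the dimensions of an exterior algebra, that is, the noncommutative $\PP^{n-1}$ of \cite{BP}. Indeed, given such a $\Z$-algebra, $w$ spans its top Koszul space, and the Frobenius pairing identifies the generators in positions $i$ and $i+n$. Isomorphism classes are the orbits of $\GL(V)^n$.

By a \emph{regular algebra} we mean a Koszul Artin--Schelter regular algebra $A=TV/(K_2)$ with Hilbert series $(1-T)^{-n}$. Put $K_p=\bigcap_i V^{\tens i}\tens K_2\tens V^{\tens p-i-2}$. By \cite{DV,BSW}, $K_n$ is spanned by one tensor $w_A$, the \emph{potential}. Its contractions span the $K_p$, and there is a graded automorphism $\nu$ of $A$ with
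\[ w_A=\sum_x x\tens w_x=\sum_x w_x\tens\nu(x),\]
where $x$ runs over a basis. Up to sign and inversion, $\nu$ is the Nakayama automorphism. Applying $\nu^k$ in the positions $kn,\dots,kn+n-1$ identifies $K_{i,p}(w_A)$ with $K_p$ and $A(w_A)_{ij}$ with $A_{j-i}$. Hence $w_A\in\Qcal_n$. Zhang twists of $A$ give points of the same orbit.

\subsection{Twists and cohomology}
Suppose that $A$ has a further grading $|\ |$ by an abelian group, and let $\theta$ be a bicharacter of that group. The twist $A^\theta$ has product $a*b=\theta(|a|,|b|)ab$. Let $\Theta$ multiply a homogeneous word $v_1\tens\cdots\tens v_p$ by $\prod_{k<l}\theta(|v_k|,|v_l|)$. The Koszul spaces of $A^\theta$ are the $\Theta^{-1}K_p$, and
\begin{equation}\label{twistiso} a\tens\Theta^{-1}k\mapsto\theta(|a|,|k|)\,a\tens k\end{equation}
is an isomorphism of Koszul complexes. Thus $A^\theta$ is regular, with potential $w_\theta=\Theta^{-1}w_A$.

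Let $\mu$ denote multiplication. For a graded automorphism $\eta$ of $A$, the Hochschild cohomology $H^p(A,\eta)$ with coefficients twisted by $\eta$ is computed by
\[ C^p=\Hom(K_p,A),\qquad d_\eta\phi=\mu(1\tens\phi)+(-1)^{p+1}\mu(\phi\tens\eta).\]
A scalar $\lambda\in\C^\times$ also denotes the automorphism acting by $\lambda$ on $V$. An integer subscript denotes the internal degree, so $H^p(A,\eta)_d=0$ for $d<-p$. The K\"unneth formula applies to tensor products. The following is a form of the twisting formula of \cite{BO,BW}.

\begin{lemma}\label{twistcoh}
Let $\eta$ preserve the extra grading. In degree $\gamma$ for that grading, $H^p(A^\theta,\eta)_\gamma\cong H^p(A,\eta q_\gamma)_\gamma$, where $q_\gamma$ acts in degree $\alpha$ by $\theta(\gamma,\alpha)/\theta(\alpha,\gamma)$.
\end{lemma}
\begin{proof}
For $\phi$ of degree $\gamma$ put $\phi^\theta(\Theta^{-1}k)=\theta(|k|,\gamma)\phi(k)$. Let $k=\sum x\tens k'=\sum k''\tens y$ be homogeneous. Apart from the sign, the two terms of $d_\eta\phi^\theta$ at $\Theta^{-1}k$ are $\theta(|k|,\gamma)\sum x\phi(k')$ and $\theta(|k|,\gamma)\sum\phi(k'')\,\eta q_\gamma(y)$.
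\end{proof}

\section{Limits of twisted algebras and connected components}

\begin{definition}
Let $A$ be a regular algebra graded by $\Z^t$, with $V=\bigoplus_{a=1}^tV_a$, where the \emph{block} $V_a$ has degree $e_a$ and dimension $n_a\geq1$. We call $A$ \emph{balanced} if, for some Hermitian inner product making the blocks orthogonal:
\begin{enumerate}
\item[(B1)] the Hilbert series is $\prod_a(1-T_a)^{-n_a}$, and $\nu$ has finite order;
\item[(B2)] for $a<b$, the part of $K_2$ of degree $e_a+e_b$ is the graph of a unitary isomorphism $U_{ab}:V_a\tens V_b\to V_b\tens V_a$;
\item[(B3)] the orthogonal projection $P_a$ onto $K_2\cap(V_a\tens V_a)$ satisfies
\[\tr P_a(\psi\tens1+1\tens\psi)=(n_a-1)\tr\psi,\qquad\psi\in\End V_a.\]
\end{enumerate}
Let $\TT$ be the torus of alternating bicharacters of $\Z^t$, and put
\[\Ucal(A)=\GL(V)^n\cdot\{w_\theta\mid\theta\in\TT\}\subseteq\Qcal_n.\]
\end{definition}

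Write $\theta_{ab}=\theta(e_a,e_b)$ and $\bn=\sum n_ae_a$. For nonzero scalars $\chi_a$, the substitution
\begin{equation}\label{zhang}\theta_{ab}\mapsto\theta_{ab}\,\chi_a/\chi_b\end{equation}
multiplies $\Theta$ by a tensor product of block scalar matrices. It therefore does not change the orbit of $w_\theta$. In particular $\Ucal(A)$ is a single orbit if $t\le2$. The automorphism $\nu_\theta$ of $A^\theta$ equals $\theta(e_a,\bn)^2\nu$ on $V_a$, so it is diagonalisable.

\begin{theorem}\label{limit}
Let $A$ be balanced and let $w_\infty\in\Qcal_n$ lie in the closure of $\Ucal(A)$. Then the closure of the orbit of $w_\infty$ contains $w_\theta$ for some $\theta\in\TT$.
\end{theorem}

\begin{proof}
\emph{Step 1: lattices.} Let $\Ocal=\C[[\tau]]$, with fraction field $\KK$ and valuation $v$. We pass to finite extensions without changing notation. By curve selection there are $g\in\GL(V_\KK)^n$ and $\theta\in\TT(\KK)$ such that $\hat w=gw_\theta$ has coefficients in $\Ocal$ and reduces to $w_\infty$. Apply \eqref{zhang} with $\chi_a^n=\theta(e_a,\bn)^{-1}$. Since $\theta(\bn,\bn)=1$, this makes every $\theta(e_a,\bn)$ a root of unity. Then $\nu_\theta$ has finite order, and the antisymmetric integer matrix $\Omega_{ab}=v(\theta_{ab})$ satisfies
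\begin{equation}\label{rows}\sum_bn_b\Omega_{ab}=0\quad\text{for all }a.\end{equation}

Define $K_{i,p}(\hat w)$ and $A(\hat w)_{ij}$ over $\Ocal$. Their generic dimensions agree with those for $w_\infty$. So the former are direct summands, the latter are free, and both reduce to the corresponding spaces for $w_\infty$. The complexes \eqref{koszul} for $\hat w$ are exact modulo $\tau$, hence split exact.

Put $h_i=g_i^{-1}$ for $0\le i<n$ and $h_{i+n}=\nu_\theta h_i$. These maps identify $A(\hat w)_{ij}\tens\KK$ with $A^\theta_{j-i}$, and they are periodic with some period $N$ divisible by $n$. Multiplying them periodically by scalars, we may assume $\det h_i=1$. Put $\Lambda_i=h_iV_\Ocal$. Then
\[A(\hat w)_{i,i+m}=\Lambda_i*\cdots*\Lambda_{i+m-1},\qquad K_{i,p}(\hat w)=\Theta^{-1}(K_p\tens\KK)\cap(\Lambda_i\tens\cdots\tens\Lambda_{i+p-1}).\]
If a lattice is the image of a reference lattice under $h$, its volume is $\vol=v(\det h)$. Take $A_m\tens\Ocal$ and $\Theta^{-1}(K_p\tens\Ocal)$ as reference lattices, and put
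\[a_m=\frac1N\sum_{i\in\Z/N}\vol A(\hat w)_{i,i+m},\qquad k_p=\frac1N\sum_{i\in\Z/N}\vol K_{i,p}(\hat w).\]
Note that $k_0=k_1=0$. We shall compare the two numbers
\[\beta=k_2,\qquad\beta_0=\sum_{a<b}n_an_b|\Omega_{ab}|.\]

\emph{Step 2: $\beta$ determines all the $a_m$.} By (B1), the degrees of a homogeneous basis of $A_m$, or of $K_p$, add up to a rational multiple of $\bn$. As $\theta$ is alternating, \eqref{twistiso} preserves volumes. It identifies \eqref{koszul} for $\hat w$ with a split exact complex of lattices in the Koszul complex of $A_\KK$. The Koszul complex of $A_\Ocal$ is another one, so the alternating sum of the relative volumes is zero. Averaging over $i$ gives
\[(1-T)^n\sum_ma_mT^m+(1-T)^{-n}\sum_p(-1)^pk_pT^p=0.\]
For some constant $c$, the lattice $A(\hat w)_{i,i+m}$ lies between $\tau^{cm^2}$ and $\tau^{-cm^2}$ times its reference lattice. Its rank is $O(m^{n-1})$, so $a_m=O(m^{n+1})$, and $\sum a_mT^m$ has a pole of order at most $n+2$ at $T=1$. Thus the polynomial $\sum(-1)^pk_pT^p$, of degree at most $n$, is divisible by $T^2(1-T)^{n-2}$. It must be $\beta T^2(1-T)^{n-2}$, and
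\begin{equation}\label{am}a_m=-\beta\binom{m+n-1}{n+1}.\end{equation}

\emph{Step 3: $\beta\le\beta_0$, strictly if $\Omega\ne0$.} On a word of degree $\alpha\in\N^t$ the factor $\Theta$ has valuation at least $-\sum_{a<b}|\Omega_{ab}|\alpha_a\alpha_b$. Call a pair of positions \emph{positive} if the earlier letter is in $V_a$, the later one is in $V_b$, and $\Omega_{ab}>0$. Each positive pair adds at least $2$ to this bound.

Suppose $\Omega\ne0$, and draw an arrow $a\to b$ when $\Omega_{ab}>0$. By \eqref{rows}, a vertex with an incoming arrow has an outgoing one, so there is a directed cycle. Suppose all $\alpha_a>0$, and choose at random one letter of the word from each block on the cycle. The leftmost chosen letter and the letter chosen from the next block on the cycle form a positive pair. A given pair is chosen with probability at most $(\min_a\alpha_a)^{-2}$. Hence the word has at least $(\min_a\alpha_a)^2$ positive pairs.

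Put $f(\alpha)=2(\min_a\alpha_a)^2$ if $\Omega\ne0$, and $f=0$ otherwise. There are only finitely many $\Lambda_i$, so $A(\hat w)_{i,i+m}$ lies in $\tau^{-c'm}$ times the $\Ocal$-span of the $*$-products of $m$ elements of $V$, for a constant $c'$. Summing over $\alpha$ of total degree $m$, we get
\[a_m\ge\sum_\alpha\dim A_\alpha\Bigl(f(\alpha)-\sum_{a<b}|\Omega_{ab}|\alpha_a\alpha_b\Bigr)-O(m^n).\]
By (B1), $\sum_\alpha\alpha_a\alpha_b\dim A_\alpha=n_an_b\binom{m+n-1}{n+1}$ for $a\ne b$. If $\Omega\neq0$, then $\sum_\alpha f(\alpha)\dim A_\alpha$ is at least a positive multiple of $m^{n+1}$ for large $m$, since a positive proportion of the monomials of degree $m$ in $n$ variables have all exponents at least $m/2n$. Comparison with \eqref{am} proves the claim.

\emph{Step 4: $\beta\ge\beta_0$.} The group $S=\SL(V)^{\Z/N}$ acts on
\[W=\bigotimes_{i\in\Z/N}\Wedge^{\binom n2}(V\tens V),\]
through its components $i$ and $i+1$ on the $i$th factor. Let $\pi_\theta\in W_\KK$ be the $N$th tensor power of the wedge of a basis of $\Theta^{-1}(K_2\tens\Ocal)$. In degree $e_a+e_b$ we may use the $n_an_b$ vectors $\theta_{ab}^{-1}u+\theta_{ab}U_{ab}u$, with $u$ in a basis of $V_a\tens V_b$. So $\tau^{N\beta_0}\pi_\theta$ is integral, with nonzero reduction $\pi_0$. This reduction comes from a subspace $K_2^0\subseteq V\tens V$ which agrees with $K_2$ in the degrees $2e_a$. In degree $e_a+e_b$ it is either the graph of a multiple of $U_{ab}$, or $V_b\tens V_a$.

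Let $P$ be the orthogonal projection onto $K_2^0$. Its compressions to $V_a\tens V_b$ and $V_b\tens V_a$ are scalars with sum $1$. Together with (B3), this gives $\tr P(\psi\tens1+1\tens\psi)=(n-1)\tr\psi$ for every $\psi\in\End V$. This vanishes for traceless $\psi$, so $\pi_0$ is a critical point of the norm on $S\pi_0$. By the Kempf--Ness theorem \cite{KN} that orbit is closed. In particular $I(\pi_0)\ne0$ for some homogeneous $S$-invariant polynomial $I$ of positive degree.

On the other hand, $\tau^{N\beta}(h_i^{-1})_i\,\pi_\theta$ is, up to a unit, the tensor product of the Pl\"ucker vectors of the summands $K_{i,2}(\hat w)$. It is integral, with nonzero reduction $\pi_\infty$. The value of $I$ on it has valuation $N(\beta-\beta_0)\deg I$, which must be nonnegative.

\emph{Step 5.} By Steps 3 and 4, $\Omega=0$ and $\beta=\beta_0=0$. So $\theta$ reduces to some $\bar\theta\in\TT$, and $K_2^0$ is the space of relations of $A^{\bar\theta}$. Every invariant takes the same value on $\pi_\infty$ and on $\pi_0$. Since $S\pi_0$ is closed, it lies in the closure of $S\pi_\infty$. Hence there is a sequence in the orbit of $w_\infty$ whose spaces $K_{i,2}$, $0\le i\le n-2$, all converge to $K_2^0$. Scale its terms to have norm $1$. Any limit point is a nonzero element of $\bigcap_iV^{\tens i}\tens K_2^0\tens V^{\tens n-i-2}=\C w_{\bar\theta}$.
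\end{proof}

The next lemma is the usual Kodaira--Spencer argument (compare \cite{BILN}), adapted to $\Z$-algebras. The scalars $\lambda\ne1$ account for deformations which are not graded algebras.

\begin{lemma}\label{tangent}
Let $A$ be regular, with $\nu$ diagonalisable, and let $w=w_A$.
\begin{enumerate}
\item Let $A$ belong to a family of regular algebras whose potentials are parametrised by a smooth variety $Z$. Suppose that $H^2(A,\lambda)_0=0$ for $\lambda\ne1$. Suppose also that $H^2(A,1)_0$ is spanned by the Kodaira--Spencer classes of the family and by the cocycles $\mu(1\tens D)$, with $D$ a derivation of degree $0$. Then the orbits of the members of the family cover a neighbourhood of $w$ in $\Qcal_n$.
\item Suppose that $H^1(A,\lambda)_0=0$ for $\lambda\ne1$. If $(\psi_0,\dots,\psi_{n-1})\in\mathfrak{gl}(V)^n$ preserves $\C w$, then each $\psi_i$ extends to a derivation of $A$.
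\end{enumerate}
\end{lemma}
\begin{proof}
Consider sequences $(\phi_i)_{i\in\Z}$ of cochains of internal degree $0$, with differential
\[(d\phi)_i=\mu(1\tens\phi_{i+1})+(-1)^{p+1}\mu(\phi_i\tens1).\]
Those with $\phi_{i+n}=\nu\phi_i\nu^{-1}$ form a finite-dimensional subcomplex. The shift acts on it diagonalisably, because its $n$th power does. So each cocycle in this subcomplex is a sum of sequences $(\lambda^{-i}\phi)$ with $d_\lambda\phi=0$.

In (2), the $\psi_i$ preserve all the $K_{i,2}(w)$, so they extend to such a $1$-cocycle. Its components with $\lambda\ne1$ are coboundaries, hence scalar on $V$. The remaining component is a derivation. This proves (2).

For (1), let $w+\epsilon w'$ be a point of $\Ycal_n$ over $\C[\epsilon]/(\epsilon^2)$. Its spaces $K_{i,p}$ are free direct summands. Identify $K_{i,2}(w)$ with $K_2$ as in Section~2.2. The deformation of $K_{i,2}$ is then given by some $\phi_i\in\Hom(K_2,A_2)$, and $\phi_{i+n}=\nu\phi_i\nu^{-1}$. The inclusions of $K_{i,3}$ in $K_{i,2}\tens V$ and in $V\tens K_{i+1,2}$ give $d\phi=0$.

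The constant sequence $\mu(1\tens D)$ is the coboundary of the sequence $(iD)$. By hypothesis, therefore, $\phi$ is the sum of a coboundary $d\psi$ and a constant Kodaira--Spencer cocycle. For $0\le i\le n-2$ these two terms are also produced by the tangent vector $(\psi_0,\dots,\psi_{n-1})w$ and by a tangent vector to the family. Subtract these from $w'$. What remains leaves $K_{0,2},\dots,K_{n-2,2}$ undeformed, so it lies in $K_n=\C w$. Thus the differential of $\GL(V)^n\times Z\to\Ycal_n$ maps onto the Zariski tangent space at $w$. Since the source is smooth, the map is smooth at this point, and its image contains a neighbourhood of $w$.
\end{proof}

\begin{definition}
A balanced algebra $A$ is \emph{twist-rigid} if for all $\theta\in\TT$ and $p=1,2$,
\[H^p(A^\theta,\lambda)_0=0\ \text{ for }\lambda\ne1,\qquad\dim H^p(A^\theta,1)_0\le\binom tp.\]
\end{definition}

\begin{corollary}\label{component}
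Let $A$ be balanced.
\begin{enumerate}
\item Let $\Ucal'$ be a $\GL(V)^n$-stable subset of $\overline{\Ucal(A)}\cap\Qcal_n$ which is a neighbourhood of $\Ucal(A)$ in $\Qcal_n$. Then $\Ucal'$ is a connected component of $\Qcal_n$.
\item If $A$ is twist-rigid, then $\Ucal(A)$ is a connected component other than the principal one. Moreover, the Lie algebra of the stabiliser of $\C w_\theta$ projects, in each factor, onto the block scalar matrices.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The interior of $\Ucal'$ is stable and contains every $w_\theta$. By Theorem~\ref{limit} it meets the orbit of each point of $\overline{\Ucal(A)}\cap\Qcal_n$, so it equals that set. Thus $\Ucal'$ is open and closed. It contains the connected dense subset $\Ucal(A)$.

(2) The relations of $A^\theta$ of degree $e_a+e_b$ form the graph of $\theta_{ab}^2U_{ab}$. Varying $\theta_{ab}$ changes the determinant of this map to first order, whereas a block diagonal change of basis of $V$ does not change it. So the $\binom t2$ Kodaira--Spencer classes of $\TT$, which have degree $0\in\Z^t$, are independent. They therefore span $H^2(A^\theta,1)_0$. By Lemma~\ref{tangent}(1), $\Ucal(A)$ is open, and (1) applies.

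The block scalars are derivations, and they exhaust $H^1(A^\theta,1)_0$ by dimension. Lemma~\ref{tangent}(2) now gives the assertion on stabilisers. The line of antisymmetric tensors is stabilised by the diagonal $\mathfrak{gl}(V)$, which is not abelian, so it does not meet $\Ucal(A)$.
\end{proof}

\section{Cohomology of $\Acal(\C,X,r)$ and its connected component}

In this section $(X,r)$ is a solution, $\Acal=\Acal(\C,X,r)$, and $X_1,\dots,X_t$ are the $\Gcal$-orbits. The blocks $V_a=\C X_a$ define a $\Z^t$-grading. By Fact~\ref{fact}(3) we have $K_p=J^{-1}\Wedge^pV$. For a word $u$ with commutative image $m$,
\begin{equation}\label{J}
J^{-1}(x\tens u)=x\tens J^{-1}(\Lcal_x^{-1}u),\qquad J^{-1}(u\tens x)=J^{-1}(u)\tens\Lcal_m^{-1}x,
\end{equation}
where $\Gcal$ acts on words letter by letter.

\begin{lemma}\label{YBbalanced}
$\Acal$ is balanced, with $X$ as an orthonormal basis.
\end{lemma}
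\begin{proof}
Expand the potential $J^{-1}(\bigwedge_{x\in X}x)$ in the two ways given by \eqref{J}. This shows that $\nu$ is a signed permutation matrix, and (B1) follows. Condition (B2) holds because $r$ maps $X_a\times X_b$ bijectively to $X_b\times X_a$.

For (B3) we have $P_a=(\id-R)/2$ on $V_a\tens V_a$. By cancellation, $r(x',y)=(x,y)$ forces $x'=x$. For a given $x\in X_a$ exactly one $y$ satisfies $r(x,y)=(x,y)$, and it lies in $X_a$. Hence $\tr R(\psi\tens1)=\tr\psi$, and symmetrically $\tr R(1\tens\psi)=\tr\psi$.
\end{proof}

Let $M=\Z^X/\Soc$. Its character group $\Dcal$ acts diagonally on $V$, and $\Gcal$ acts by permutations. Put
\[\Hcal=\Dcal\rtimes\Gcal\subseteq\GL(V).\]
This is the group on which Etingof and Gelaki \cite{EG} construct a Drinfeld twist from the bijection between $\Gcal$ and $M$. Let $\Hcal_0$ be the subgroup generated by $\Dcal$ and by those $\Lcal_m$ for which $m$ has coordinate sum zero on every orbit.

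\begin{theorem}\label{main}
Suppose that:
\begin{enumerate}
\item[(a)] for each $h\in\Hcal$ and each $a$, the restriction $h|_{V_a}$ is either scalar or has all its eigenspaces of codimension at least $3$;
\item[(b)] $\dim\End_{\Hcal_0}V=t$ and $\dim\Hom_{\Hcal_0}(\Wedge^2V,S^2V)=\binom t2$.
\end{enumerate}
Then $\Acal(\C,X,r)$ is twist-rigid. Its connected component in $\Qcal_n$ consists exactly of the orbits of its twists by alternating bicharacters of $\Z^t$, and it is not the principal component. If $t\le2$, the quantum space of $(X,r)$ is rigid.
\end{theorem}

\begin{proof}
Let $\eta$ be a block scalar automorphism. Use $J$ to identify the cochains with $C=\C[X]\tens\Wedge V^*$, and let $(\xi_x)$ be the basis dual to $X$. Consider a basis element $u=m\,\xi_I$, where $m$ is a monomial and $I\subseteq X$ is also viewed in $\Z^X$. By \eqref{J} and the formula for $\bullet$,
\begin{equation}\label{dYB}
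d_\eta u=\sum_{x\in X}x\,\xi_x\,\Lcal_x(u)-\sum_{x\in X}\eta g_u(x)\,\xi_x\,u,\qquad g_u=\Lcal_m\Lcal_I^{-1}.
\end{equation}
The products here are the undeformed ones in $C$.

We first remove $\Lcal_x$ from this formula by passing to a covering. Let $\pi:\Gcal\to M$ be the inverse of $m\mapsto\Lcal_m$, and put $g\triangleright s=\pi(g)+gs$. Then $\Lcal_{g\triangleright s}=g\Lcal_s$, so $\triangleright$ is a simply transitive action of $\Gcal$ on $M$. Let $\hat C$ be the direct sum of copies $[s,g]\,C$ of $C$, for $s\in M$ and $g\in\Gcal$, with differential
\[\hat d([s,g]u)=\sum_x[s-x,g]\,x\,\xi_xu-\sum_x[s,g]\,\eta g(x)\,\xi_xu.\]
The group $\Gcal$ acts on this complex by $h([s,g]u)=[h\triangleright s,hgh^{-1}]\,h(u)$. Attach to $[s,g]\,m\xi_I$ the element $s+m-g\triangleright(s+I)$ of $M$. It is preserved by $\hat d$, and $h$ acts on it linearly. The terms for which it vanishes therefore span a $\Gcal$-stable direct summand $\tilde C$ of $\hat C$.

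When $s=0$ the vanishing condition says $g=g_u$. Hence
\[u\mapsto\sum_{h\in\Gcal}[\pi(h),hg_uh^{-1}]\,h(u)\]
is a linear isomorphism $C\to\tilde C^\Gcal$. Apply $\hat d$ and keep the terms with $s=0$. Since $\pi(h)=x$ means $h=\Lcal_x$, we recover \eqref{dYB}. So this is an isomorphism of complexes.

Now we apply the Fourier transform on $M$. For $\delta\in\Dcal$ put $\langle\delta,g\rangle=\sum_s\delta(s)[s,g]$. On $\langle\delta,g\rangle C$ the differential is multiplication by
\[\sum_x(\delta-\eta g)(x)\,\xi_x,\]
where $\delta-\eta g$ is regarded as an endomorphism of $V$. This is the Koszul complex of a sequence of linear forms, as in the cohomology of skew group algebras \cite{Fa}. It has no cohomology in degrees below the rank of $\delta-\eta g$. By (a), that rank is at least $3$ unless $g=1$ and $\delta$ is block scalar.

The part of $\tilde C$ with $g\ne1$ is a direct summand of the corresponding part of $\hat C$. The part with $g=1$ is $\bigoplus_\delta\langle\delta,1\rangle C^\Dcal$. So for $p\le2$, the group $H^p(\Acal,\eta)$ is the cohomology of
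\begin{equation}\label{small}
\Bigl(\bigoplus_{\delta\text{ block scalar}}\langle\delta,1\rangle\,C^\Dcal\Bigr)^\Gcal.
\end{equation}
For such $\delta$, an element $\Lcal_m$ multiplies $\langle\delta,1\rangle$ by $\delta(m)^{-1}$. This is $1$ when $m$ has sum zero on each orbit. Thus only $\Hcal_0$-invariant elements of $C$ occur in \eqref{small}.

Let $E_a=\sum_{x\in X_a}x\,\xi_x$. These elements are $\Hcal$-invariant and generate an exterior algebra. By (b), this algebra contains all the $\Hcal_0$-invariant cochains of internal degree $0$ with $p\le2$. As these are $\Gcal$-invariant, only $\delta=1$ occurs in these degrees.

It follows that $H^p(\Acal,\eta)_\gamma=0$ for $p\le2$, every block scalar $\eta$, and every nonzero $\gamma\in\Z^t$ of total degree $0$. For $\gamma=0$ and $\eta=\lambda$ we are left with the exterior algebra on the $E_a$, with differential $(1-\lambda)\sum_aE_a$. This is exact if $\lambda\ne1$, and it has dimension $\binom tp$ in degree $p$. By Lemma~\ref{twistcoh}, $\Acal$ is twist-rigid. The remaining assertions follow from Corollary~\ref{component}(2) and \eqref{zhang}.
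\end{proof}

\section{Worked out examples}

\begin{example}\label{ex}
Let $F=\F_2^k$ with $k\ge2$. Let $\kappa\ge1$, $s\ge0$, and fix an involution $i\mapsto i'$ of $\{1,\dots,2\kappa\}$ without fixed points. Let $\varepsilon=(\varepsilon_{ji})$ be an $s\times2\kappa$ matrix over $F$. Put
\[X_i=F\times F\times\{i\},\qquad X=X_1\cup\dots\cup X_{2\kappa}\cup\{z_1,\dots,z_s\}.\]
The left actions are
\begin{align*}
\Lcal_{(a,b,i)}(u,v,i)&=(u,\,v+u+a,\,i),&\Lcal_{(a,b,i)}(u,v,i')&=(u+b,\,v,\,i'),\\
\Lcal_{z_j}(u,v,i)&=(u+\varepsilon_{ji},\,v,\,i),
\end{align*}
and $\Lcal_xy=y$ in all other cases. For $\kappa=1$, $s=0$ this is a member of the family in \cite{BCJO}. If moreover we allowed $k=1$, it would be Vendramin's counterexample \cite{Ve} to Gateva-Ivanova's retractability conjecture.
\end{example}

\begin{proposition}\label{exprop}
Example~\ref{ex} is a square-free solution, with orbits the $X_i$ and the $\{z_j\}$. It satisfies the hypotheses of Theorem~\ref{main} provided that
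\begin{equation}\label{code}
\begin{gathered}\text{any two rows of $\varepsilon$ differ in at least two places,}\\ \text{and no four distinct rows have sum zero.}\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
For $m\in\Z^X$ let $N_i\in\F_2$ and $a_i,b_i\in F$ be the sums of $1$, $a$ and $b$ over the points $(a,b,i)$, counted with multiplicity $m$. Put
\[c_i=b_{i'}+(1+N_{i'})a_{i'}+\sum_jm(z_j)\varepsilon_{ji},\qquad\Phi_m(u,v,i)=\bigl(u+c_i,\ v+a_i+N_i(u+c_i),\ i\bigr),\]
and $\Phi_mz_j=z_j$. We claim that $\Phi_{m+x}=\Phi_m\Lcal_y$, where $y=\Phi_m^{-1}x$. This is clear for $x=z_j$. For $x=(a,b,i)$ we have $y=(a+c_i,\ b+a_i+N_ia,\ i)$. Composing with $\Lcal_y$ adds $a$ to $a_i$, adds $1$ to $N_i$, and adds $b+a_i+N_ia$ to $c_{i'}$. These are exactly the changes caused by adding $x$ to $m$.

In particular $\Lcal_x\Lcal_{\Lcal_x^{-1}y}=\Phi_{x+y}$ is symmetric, so we have a solution. It is visibly square-free, with the stated orbits. Also $\Lcal_m=\Phi_m$ on $\N^X$, and so on $\Z^X$ by periodicity.

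The subgroup $\Soc$ is given by the equations $N_i=0$, $a_i=0$, $b_i=\sum_jm(z_j)\varepsilon_{ji'}$. Therefore $\Dcal$ is generated by the operators, indexed by $i$, by $e\in\F_2$ and by linear forms $\ell,\ell'$ on $F$, which act by
\begin{equation}\label{signs}
(-1)^{e+\ell(a)+\ell'(b)}\ \text{ on }(a,b,i),\qquad(-1)^{\ell'(\varepsilon_{ji'})}\ \text{ on }z_j,
\end{equation}
and trivially elsewhere.

(a) An element of $\Hcal$ acts on $V_i=\C X_i$ by an affine permutation of $X_i$ times the sign of an affine function. A nontrivial affine permutation moves at least half of the points, so it has at most $\frac34|X_i|$ cycles. Each cycle contributes at most one dimension to an eigenspace, whose codimension is thus at least $|X_i|/4\ge4$. If the permutation is trivial and the sign is not constant, both eigenspaces have codimension $|X_i|/2$.

(b) Take $m$ supported on the $X_i$, with sum zero on each. The $a_i,b_i$ are then arbitrary, so $\Hcal_0$ contains the translations of each $X_i$ separately. Let $\Pi_i$ be generated by the translations of $X_i$ and the operators \eqref{signs}. It acts trivially on $V_l=\C X_l$ for $l\ne i$, and on $z_j$ by a sign character $\chi_{ji}$. A product of such characters of $\Pi_i$ is trivial exactly when the corresponding $\varepsilon_{ji'}$ have sum zero.

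On $V_i$ the group $\Pi_i$ acts as the real Heisenberg group. The products of a translation and a linear sign form a basis of $\End V_i$, and $\Pi_i$ acts on them by distinct characters. The standard symmetric form is invariant and identifies $\End V_i$ with $V_i\tens V_i$. So $V_i$ is irreducible, $S^2V_i$ and $\Wedge^2V_i$ have no common constituent, and $\Wedge^2V_i$ has no invariants. By \eqref{code} the lines $\C z_j$ carry distinct characters of $\Hcal_0$. Hence $\dim\End_{\Hcal_0}V=t$.

Decompose $\Hom(\Wedge^2V,S^2V)$ according to the two blocks in the source and the two in the target. Suppose these pairs agree. A pair of distinct blocks contributes one invariant, because their tensor product is irreducible. A repeated block contributes none. Now suppose that the pairs differ. Since $\Pi_i$ contains the operator which is $-1$ on $V_i$ and $1$ elsewhere, an invariant requires each $V_i$ to occur an even number of times. Three cases remain.
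\begin{itemize}
\item The source is $\Wedge^2V_i$ and the target is $S^2V_l$ or $\C z_j^2$. Then $\Pi_i$ acts trivially on the target and has no invariants in the source.
\item The four blocks are $V_i,V_i,\C z_j,\C z_l$ in some order, with $j\ne l$. By \eqref{code}, $\chi_{jh}\ne\chi_{lh}$ for some $h\ne i$. Then $\Pi_h$ acts by a nontrivial character.
\item All four blocks are lines. By \eqref{code}, the product of the four characters is nontrivial.
\end{itemize}
None of these gives an invariant, so the total dimension is $\binom t2$.
\end{proof}

Taking $\kappa=1$ and $s=0$ in Theorem~\ref{main} gives our first application.

\begin{theorem}\label{rigid}
For every $k\ge2$ there is a square-free solution of order $n=2\cdot4^k$ whose quantum space is a rigid noncommutative $\PP^{n-1}$. No sequence of Zhang twists, deformations and degenerations within regular algebras connects its Yang--Baxter algebra to the polynomial ring.\qed
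\end{theorem}

\begin{theorem}\label{many}
The Yang--Baxter algebras of square-free solutions of order $n$ lie in at least $2^{n^2/32-O(n\log n)}$ different connected components of $\Qcal_n$.
\end{theorem}
\begin{proof}
Take $k=2$, $\kappa=\lfloor n/64\rfloor$ and $s=n-32\kappa$. There are $4^{2\kappa s}=2^{n^2/32-O(n)}$ matrices $\varepsilon$. The proportion which fail \eqref{code} is at most $\bigl(s^2(6\kappa+1)+s^4\bigr)4^{-2\kappa}$, and this tends to $0$.

Suppose that two matrices satisfying \eqref{code} give algebras $\Acal,\Acal'$ in the same component. By Theorem~\ref{main}, some $(g_0,\dots,g_{n-1})$ carries the potential of a twist $\Acal^\theta$ to that of $\Acal'$. By the statement on stabilisers in Corollary~\ref{component}, $g_0$ and $g_1$ map blocks to blocks. They induce the same bijection, because the relations project onto $V_a\tens V_b$ exactly when $a\ne b$.

The relations between $z_j$ and $V_i$ are $z_j\tens x-T_{ji}x\tens z_j$, where $T_{ji}$ is a multiple of the translation by $(\varepsilon_{ji},0)$. The map $g_0\tens g_1$ replaces $T_{ji}$ by a multiple of $g_0T_{ji}g_1^{-1}$. So it preserves the condition that $T_{ji}$ and $T_{li}$ are proportional, which says that $\varepsilon_{ji}=\varepsilon_{li}$. Thus the two matrices differ only by a permutation of the rows, a permutation of the columns, and a permutation of the four values in each column. At most $s!\,(2\kappa)!\,24^{2\kappa}=2^{O(n\log n)}$ of our matrices belong to any one component.
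\end{proof}

The solutions in Theorem~\ref{rigid} are strong twisted unions of two square-free solutions of level $2$, see \cite{BCJO}. By \cite{GM}, each of the two halves lies in the principal component. The union is irretractable, however, and we leave the following open.

\begin{question}
Does the quantum space of every multipermutation solution lie in the principal component?
\end{question}

\section{Epilogue}

The examples above start at $n=32$. Section~3 does not require a set-theoretic solution, and with a smaller building block it reaches every dimension. Let $\zeta$ be a primitive ninth root of unity and put $a_i=\zeta^{(-2)^i}$ for $i\in\Z/3$. Let $B$ have generators $x_i$ and relations
\[f_i=x_ix_{i+1}+a_ix_{i+1}x_i+a_i^{-1}x_{i+2}^2,\qquad i\in\Z/3.\]
This is a regular algebra of type $E$ in \cite{AS}. Its potential is $\sum x_if_i=\sum a_if_ix_i$. So $\nu x_i=a_ix_i$, and $\nu^3$ is the scalar $\zeta^3$. The $f_i$ are orthogonal, their coefficients have modulus $1$, and each contains every generator once in each position. Hence $B$ is balanced, with $t=1$.

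The determinant of the matrix of relations is a nonzero multiple of $x_0^3+x_1^3+x_2^3$. So the $f_i$ cut out in $\PP^2\times\PP^2$ the graph of an automorphism $\sigma$ of the Fermat cubic $\Ecal$. Let $L=\Ocal_\Ecal(1)$. By \cite{ATV1,ATV2}, $B$ is a domain and $\sigma^*L\not\cong L$. Moreover $B$ has a normal element $g$ of degree $3$ such that $B/gB$ is the twisted homogeneous coordinate ring of $(\Ecal,L,\sigma)$, with graded quotient ring $\C(\Ecal)[u^{\pm1};\sigma]$.

The fixed points of $\sigma$ have nonzero coordinates, and they are the solutions of $x_{i+2}^2/(x_ix_{i+1})=-a_i(1+a_i)$. The three right hand sides have product $1$, so there are exactly three fixed points. Consequently $\sigma$ has order $3$.

\begin{lemma}\label{E}
Let $\lambda\in\C^\times$.
\begin{enumerate}
\item $H^p(B,\lambda)_d=0$ if $\lambda^6=1$ and $3\nmid d$.
\item $H^0(B,\lambda)_d=0$ for $d=1,2$, and $H^1(B,\lambda)_d=0$ for $d=\pm1$.
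\item $H^0(B,\lambda)_0=H^1(B,\lambda)_0=0$ if $\lambda\ne1$. The spaces $H^p(B,1)_0$, for $p=0,1,2$, have dimensions $1,1,0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Van den Bergh duality \cite{VdB}, this space is the part of degree $d+3$ of the Hochschild homology of $B$ twisted by an automorphism $\rho=\lambda^{\pm1}\nu^{\pm1}$. An automorphism acts as the identity on the homology twisted by itself, by the twisted Connes homotopy formula (see \cite{KK}). But $\rho^6$ acts in this degree by $\zeta^{\pm6(d+3)}\ne1$.

(2) A nonzero $f\in H^0(B,\lambda)_d$ satisfies $f^2=\lambda^df^2$. So $\lambda^d=1$, and (1) applies.

A $1$-cocycle is a twisted derivation, $\delta(bc)=b\delta(c)+\lambda^{\deg c}\delta(b)c$. In degree $-1$, the coefficient of $x_i$ in $\delta(f_{i+1})$ gives $(1+\lambda)\delta(x_i)=0$. The coefficient of $x_{i+1}$ in $\delta(f_i)$ gives $(a_i+\lambda)\delta(x_i)=0$. Hence $\delta=0$.

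Let $\delta$ have degree $1$. By (1) we may assume $\lambda^3\ne1$. Applying $\delta$ to the relations which express that $g$ is normal shows that $\delta(g)$ is normal, of degree $4$, in $B/gB$. If it were nonzero there, the equality $\delta(g)V=V\delta(g)$ would give $(\sigma^4)^*L\cong L$, which is false. So $\delta$ descends to $B/gB$ and extends to $\C(\Ecal)[u^{\pm1};\sigma]$.

Comparing $\delta(ff')$ with $\delta(f'f)$ for $f,f'\in\C(\Ecal)$, we find $y\in\C(\Ecal)u$ with $\delta(f)=fy-yf$. A twisted derivation of degree $1$ which vanishes on $\C(\Ecal)$ is zero, as one sees from $uf=f^\sigma u$ and $\sigma^2\ne\sigma$. Hence $\delta(b)=by-\lambda^{\deg b}yb$ for all $b$. In other words, $y$ is a rational section of $L$ such that
\[s\tens y^\sigma-\lambda\,y\tens s^\sigma\quad\text{is regular for every }s\in H^0(\Ecal,L).\]
Suppose $y$ has a pole at a point $p\ne\sigma p$, of maximal order in its $\sigma$-orbit. Choosing $s$ to vanish at $p$ but not at $\sigma p$ gives a contradiction. Suppose $y$ has a pole at a fixed point $p$. Choose $s(p)\ne0$ and write $y=fs$. Then $f^\sigma-\lambda f$ is regular at $p$, which forces $\lambda^3=1$. So $y\in B_1$. As $B$ and $B/gB$ agree in degree $2$, the cocycle $\delta$ is a coboundary.

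(3) The claims on $H^0$ are clear. If $\delta\in\End B_1$ is a cocycle, then $\lambda\delta\tens1+1\tens\delta$ preserves the relations. So the one-parameter group generated by $\delta$ preserves the smooth cubic $\Ecal$, and $\delta$ is scalar. A nonzero scalar is a coboundary exactly when $\lambda\ne1$.

The cochain spaces of internal degree $0$ have dimensions $1,9,18,10$. It therefore remains to show that $H^3(B,1)_0=0$. Its dual consists of the linear forms $\varphi$ on $B_3$ with $\varphi(x_ib)=a_i\varphi(bx_i)$. Such a form vanishes on $x_ix_jx_l$ unless $a_ia_ja_l=1$, that is, unless the word is a rotation of some $x_{i+1}x_i^2$. Put $\varphi_i=\varphi(x_{i+1}x_i^2)$. Then $\varphi(x_if_i)=0$ reads $2a_i^2\varphi_i+a_i^{-1}\varphi_{i-1}=0$. Thus $|\varphi_{i-1}|=2|\varphi_i|$ for all $i\in\Z/3$, and $\varphi=0$.
\end{proof}

\begin{theorem}\label{alln}
$\Qcal_n$ is connected if and only if $n\le3$. The algebras $B[z]$ and $B\tens B$ define a rigid noncommutative $\PP^3$ and a rigid noncommutative $\PP^5$.
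\end{theorem}
\begin{proof}
For $n=2,3$ the set $\Qcal_n$ is dense in $V^{\tens n}$, hence connected. Indeed, a general tensor is a nondegenerate bilinear form for $n=2$, and defines an elliptic noncommutative plane for $n=3$, see \cite{BP,AOU}.

Let $n\ge4$ and $n\ne5$. We take the following algebra $A$, with one block for each tensor factor.
\begin{itemize}
\item If $n=3k$, then $A=B^{\tens k}$, where $k\ge2$.
\item If $n=3k+1$, then $A=B^{\tens k}\tens P$ with $P=\C[z]$, where $k\ge1$.
\item If $n=3k+2$, where $k\ge2$, let $P=\C\langle x,y\rangle/(x^2-y^2)$. This is the Yang--Baxter algebra of the nontrivial solution of order two, and it is a domain. Grade it also by the parity $\epsilon$ of the degree in $y$. Then $A$ is the twist of $B^{\tens k}\tens P$ in which $y$ anticommutes with the generators of the first copy of $B$.
\end{itemize}
In each case $A$ is balanced. We show that it is twist-rigid.

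Let $p\le2$. By Lemma~\ref{twistcoh} and the K\"unneth formula, $H^p(A^\theta,\lambda)_0$ is a sum of tensor products of spaces $H^{p_a}(B,\eta_a)_{d_a}$, $1\le a\le k$, and, if $P$ is present, a space $H^{p'}(P,\eta')_d$. In the third case we take the part of the last space of a fixed parity $\epsilon$. The cohomological degrees add up to $p$, and the internal degrees add up to $0$. The $\eta_a$ are scalars. So is $\eta'$, except that in the third case it is composed with $y\mapsto(-1)^{d_1}y$.

Consider a nonzero summand with some $d_a\ne0$. Then $-p_a\le d_a\le2-p_a$, so Lemma~\ref{E}(2) forces $p_a=2$. All the other factors are then in $H^0$. By the same lemma the other $d_b$ vanish, so $P$ is present and $d=-d_a\in\{1,2\}$. We claim that $\eta'=\pm1$. For $\C[z]$ we have $\eta'=1$. In the third case $d=1$ is impossible, since no nonzero linear form commutes up to scalars with both $x$ and $y$. For $d=2$ the automorphism $\eta'$ is scalar, and $\eta'^2=1$ because $P$ is a domain. This proves the claim. The $\Z^t$-degree of the summand is a multiple of $e_t-e_a$ and $\theta$ is alternating, so $\eta_a=\pm\eta'=\pm1$. This contradicts Lemma~\ref{E}(1).

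Thus all the internal degrees are zero. All the automorphisms then equal $\lambda$, except that $\eta_1=(-1)^\epsilon\lambda$ in the third case.
\begin{itemize}
\item If $\lambda\ne1$, then at least two factors are twisted by $\lambda$, one of them a copy of $B$. By Lemma~\ref{E}(3) these need cohomological degrees at least $2$ and $1$, which is too much.
\item If $\lambda=1$ and $\epsilon=1$, then $p_1=2$ and $p'=0$. But $H^0(P,1)_0$ has no odd part.
\item Otherwise each factor contributes spaces of dimensions $1,1,0$ in degrees $0,1,2$. For the even part of the cohomology of $\C\langle x,y\rangle/(x^2-y^2)$, this holds because the cochain spaces have dimensions $1,2,1$ and the last differential is nonzero.
\end{itemize}
The total is $\binom tp$, as required. By Corollary~\ref{component}(2), $\Ucal(A)$ is a component other than the principal one. For $n=4$ and $n=6$ we have $t=2$, so it is a single orbit.

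Finally let $n=5$, and let $A=B[z_1,z_2]$ with three blocks. Let $\Ucal'$ be the union of the orbits of the algebras $B\tens P$, where $P$ is defined by any nondegenerate bilinear form in $z_1,z_2$. By \eqref{zhang}, $\Ucal(A)$ consists of the orbits for which $P$ has the relation $z_1z_2=qz_2z_1$. A general form is of this type, so $\Ucal(A)$ is dense in $\Ucal'$.

For these $P$ we argue as above. Both factors are twisted by $\lambda$, and $H^0(P,\lambda)_d\ne0$ forces $\lambda^d=1$. We find that $H^2(B\tens P,\lambda)_0=0$ for $\lambda\ne1$. We also find that $H^2(B\tens P,1)_0$ is spanned by $H^2(P,1)_0$ and by the cup products of the Euler derivation of $B$ with derivations $D$ of $P$. The former classes are obtained by varying the bilinear form. The latter agree with $\mu(1\tens D)$ modulo the former. By Lemma~\ref{tangent}(1) and Corollary~\ref{component}(1), $\Ucal'$ is a connected component.

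If it were the principal one, the relations of $B$ would take the form $\Wedge^2V\cap(W\tens W')$ for two three-dimensional subspaces $W,W'\subseteq V$. This intersection has dimension $3$ only if $W=W'$. Its zero locus in $\PP^2\times\PP^2$ would then be a surface, whereas it is a curve.
\end{proof}

The algebra $B[z]$ itself is not new: it is among the central extensions studied in \cite{LSV}. What Theorem~\ref{alln} adds is that its projective space is isolated. Consequently the classification of noncommutative $\PP^3$ cannot be completed by deforming and degenerating the quantisations of $\PP^3$ found in \cite{Pym}.

\end{document}
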